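# Critical velocity of elongated Gaussian obstacles in atomic Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the critical velocity of a two-dimensional condensate is lowered by elongating a Gaussian obstacle across the flow. At large ellipticity $\varepsilon$, the soft edge amplifies the speed at the poles by an explicit multiple of $\varepsilon^{5/3}$, in place of the hard-wall factor $1+\varepsilon$. For the full Gross-Pitaevskii equation we then prove that $v_c\sim c\,\varepsilon^{-5/3}(\xi/d)^{1/3}$, up to a logarithm, for ellipticities up to order $(d/\xi)^{1/3}$. At the end of this range the logarithm is bounded and $v_c$ is of order $c(\xi/d)^{8/9}$, far below the value for an infinitely thin hard plate.

## 1. Introduction

An ideal fluid streaming at speed $v$ past a hard ellipse, elongated across the flow with aspect ratio $\varepsilon$, reaches the speed $(1+\varepsilon)v$ at the poles. In a superfluid such amplification sets the critical velocity $v_c$, at which the laminar branch of steady flows ends and vortices appear [1,2]. For a large hard disc $v_c\approx0.37c$, where $c$ is the speed of sound [3]. The underlying expansion has been extended to other obstacles [4,5], and laminar flows past hard obstacles have been constructed rigorously [6]. Sharp edges lower the threshold further. A thin plate of width $d$ has $v_c\sim c(\xi/d)^{1/2}$, where $\xi$ is the healing length [7,8].

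In atomic condensates the obstacle is usually a laser beam with a soft edge [9], along which the local critical speed scales as the cube root of the potential gradient [10]. For circular beams of optimal height, power-law fits give $v_c\propto d^{-0.61}$ in simulations and $d^{-0.78}$ in experiment [11]. An estimate $v_c\propto1/d$ has also been proposed from a model density profile [12]. Stagg *et al.* [13,14] studied the elliptical beam

$$V=V_0e^{-(\varepsilon^2x^2+y^2)/d^2}.$$

They found numerically that elongation promotes nucleation, and described the trend by the hard-wall estimate $v_c=c/(1+\varepsilon)$ and a compressible correction to it.

We take the same potential, with $V_0$ fixed above the chemical potential $\mu$. Lengths are measured in $\xi/\sqrt2$, energies in $\mu$, speeds in $\sqrt2c$, and densities in the bulk density. Put

$$L=\ln\frac{V_0}{\mu},\qquad R=d\sqrt L,\qquad q=\frac{\varepsilon^2x^2+y^2}{R^2}-1,\qquad a=1-e^{-Lq}.$$

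The obstacle core is $D=\{q<0\}$, the condensate occupies $\Omega=\{q\ge0\}$, and the Thomas-Fermi density is $n=\max(a,0)$. Steady flows solve the Gross-Pitaevskii equation (GPE) in the whole plane,

$$\nabla^2\psi+(a+v^2-|\psi|^2)\psi=0. \tag{1}$$

Let $\eta>0$ be the ground state at $v=0$, and let $U=\psi e^{-ivx}$. The excess energy and renormalized momentum [15] are

$$E=\int\eta^2|\nabla(U/\eta)|^2+\tfrac12(|U|^2-\eta^2)^2,\qquad P=\int\mathrm{Im}(\bar U\partial_xU)-\partial_x(\chi\arg U).$$

Here $\chi$ is a cutoff, equal to 1 near infinity and supported where $|U|$ is close to 1. Steady flows are critical points of $F_v=E+2vP$.

We call a steady flow *laminar* if $E<\infty$, it has no zeros in $\Omega$, and the second variation of $F_v$ is nonnegative. Ghost vortices in $D$ are allowed. We define $v_c$ as the supremum of the speeds $v_1$ for which there are laminar flows $\psi_v$, $0\le v\le v_1$, with

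$$F_v(\psi_v)\le2\int_0^vP(\psi_s)\,ds. \tag{2}$$

Equality holds on any differentiable branch starting from rest, so the usual laminar branch is included. The inequality also permits jumps that lose energy.

In this work we prove two results. First, the amplification at the poles of the Thomas-Fermi flow satisfies, as $\varepsilon\to\infty$,

$$A=(\alpha+o(1))\,\varepsilon^{5/3},\qquad\alpha=\Gamma(\tfrac13)\Big(\frac2{3\pi}\Big)^{2/3}L^{-1/3}\approx0.953\,L^{-1/3}. \tag{3}$$

Second, there is a constant $C$, depending only on $V_0/\mu$, such that for $C\le\varepsilon\le C^{-1}(d/\xi)^{1/3}$,

$$\frac{\varepsilon^{-5/3}(\xi/d)^{1/3}}{C\ln(d/\varepsilon^3\xi)}\le\frac{v_c}{c}\le C\,\varepsilon^{-5/3}(\xi/d)^{1/3}. \tag{4}$$

No local Landau criterion is assumed. Below, $\varepsilon$ is large, and $\lesssim$ and $\asymp$ hide constants depending only on $L$, unless a subscript shows otherwise.

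## 2. Flow Past a Soft Ellipse: Thomas-Fermi Condensate

Let $\Phi$ solve $\nabla\cdot(n\nabla\Phi)=0$ in $\Omega$, with no boundary flux and $\int n|\nabla(\Phi-x)|^2<\infty$. We take it odd in $x$ and even in $y$. It is smooth up to the boundary, where $n$ vanishes linearly [16]. The amplification is $A=\partial_x\Phi(0,R)$.

Write $r=R/\varepsilon^2$ for the radius of curvature at the pole, and $\lambda=\varepsilon^{-1/3}$. The mechanism behind (3) is a thin strip of depleted fluid which continues the obstacle beyond each pole. We shall find that this strip sustains a potential difference of order $R\lambda$. At the pole, that difference is taken up within a distance $r$.

**Coordinates and comparison functions.** Use the conformal coordinates

$$y+ix=R[\cosh(t+i\nu)+\varepsilon^{-1}\sinh(t+i\nu)]$$

on $Q=\{t>0,\ 0<\nu<\pi/2\}$. Derivatives and integrals refer to $(t,\nu)$ until (11). The function $q$ factorizes:

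$$q=ST,\qquad S=(1+\varepsilon^{-2})\sinh^2t+\varepsilon^{-1}\sinh2t,\qquad T=\cos^2\nu+\varepsilon^2\sin^2\nu.$$

Set $\tau=1+\varepsilon t$ and $\omega=1+\varepsilon\nu$. Then $T\asymp\omega^2$, $S\ge t^2$, $S'/S\le2\coth t$, and $\ln S$ is concave. Define

$$g=\arctan(\varepsilon\tan\nu),\qquad G=L\varepsilon S\int_0^\nu\frac{d\nu'}n=\int_0^\nu g'B(Lq)\,d\nu',$$

where $g'=\varepsilon/T$ and $B(s)=s/(1-e^{-s})$.

Since $n/T$ decreases with $\nu$, the function $g$ is a supersolution of $\nabla\cdot(n\nabla\,\cdot)=0$. Since $B$ is increasing and convex, $G$ is increasing and convex in $t$. As $nG_\nu$ is independent of $\nu$, $G$ is a subsolution. From $1\le B(s)\le1+s$ we obtain

$$g\le G\le g+L\varepsilon S\nu\lesssim1+q.$$

We also need a mean-value inequality. The weights $n$ and $ng^2$ increase in each variable and change by a bounded factor when both variables are halved. They are therefore uniformly doubling on squares intersected with $Q$. They also satisfy a uniform Poincaré inequality there: join two points through their coordinatewise maximum, along segments on which the weight increases. These properties give a Sobolev inequality and, by Moser iteration, the following standard estimate [17]. *A nonnegative subsolution, with natural boundary conditions on $\partial Q$, is bounded on the concentric half-square by a constant times its weighted root mean square on the square.*

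**Energy estimate.** Write $\Phi=R(1+\varepsilon^{-1})(\Phi_0+w)$, where $\Phi_0=\cosh t\sin\nu$ gives the hard-wall flow. Let $\|\zeta\|^2=\int_Qn|\nabla\zeta|^2$. For test functions vanishing on $\nu=0$,

$$\int n\nabla w\cdot\nabla\zeta=\int f\zeta,\qquad0\le f=\nabla n\cdot\nabla\Phi_0\lesssim e^tqe^{-Lq}\,\varepsilon/\omega.$$

Cauchy-Schwarz gives

$$|\zeta(t,\nu)|^2\le\frac G{L\varepsilon S}\int_0^\nu n\zeta_\nu^2\,d\nu'. \tag{5}$$

For $t\ge\lambda$ the prefactor is $\lesssim\lambda+\nu$. For $t<\lambda<t'<2\lambda$, monotonicity of $n$ gives $n\zeta(t)^2\le2\zeta(t')^2+4\lambda\int n\zeta_t^2dt$. Hence

$$\int_{\nu<s}n\zeta^2\lesssim s^2\|\zeta\|^2\qquad(s\ge\lambda). \tag{6}$$

We estimate $\int f\zeta$ in three regions.

- On $t\ge\lambda$, use (5) and $\int f\sqrt{1+q}\,d\nu\lesssim1$. The contribution is $\lesssim(\int_\lambda^\infty dt/\varepsilon t^2)^{1/2}\|\zeta\|=\lambda\|\zeta\|$.
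- On $t\le\lambda$, $s\le\nu\le2s$, with $s\ge\lambda$, we have $f\lesssim\sqrt n\,e^{-Lq/2}/s$ and $\int e^{-Lq}\lesssim1/\varepsilon$. By (6), these dyadic pieces total $\lesssim\varepsilon^{-1/2}\ln\varepsilon\,\|\zeta\|\lesssim\lambda\|\zeta\|$.
- On $t,\nu\le2\lambda$, insert a cutoff $\chi_0$ and write $\int f\chi_0\zeta=-\int n\nabla\Phi_0\cdot\nabla(\chi_0\zeta)$. By (6) this is $\lesssim\lambda\|\zeta\|$.

Thus $\|w\|\lesssim\lambda$.

**Pointwise bounds.** Apply the mean-value inequality to $|\Phi|$ on a square of size $\asymp\lambda+\nu$ about $(t,0)$. The mean of $n$ there is $\gtrsim1$, so (6) gives

$$|\Phi|\lesssim Re^t(\lambda+\nu)\lesssim R\lambda e^t\omega^{1/3}. \tag{7}$$

For the gradient we use Bernstein's method on a square of half-side $s=\omega/4\varepsilon$, reflecting in $\nu$ where necessary. As a function of $\ln q$, $\ln n$ is concave with slope in $(0,1)$. Therefore $\mathrm{Hess}\ln n\le Cs^{-2}$. With $\mathcal L=n^{-1}\nabla\cdot n\nabla$,

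$$\tfrac12\mathcal L|\nabla\Phi|^2\ge|\mathrm{Hess}\,\Phi|^2-Cs^{-2}|\nabla\Phi|^2,\qquad\tfrac12\mathcal L\Phi^2=|\nabla\Phi|^2.$$

Choose a cutoff $\chi_0$ independent of $t$ for $t<s/4$, so that $|\mathcal L\chi_0^2|\lesssim s^{-2}$. Then $\chi_0^2|\nabla\Phi|^2+C's^{-2}\Phi^2$ is a subsolution for large $C'$. The maximum principle and (7) give

$$|\nabla\Phi|\lesssim R\varepsilon^{2/3}e^t\omega^{-2/3}. \tag{8}$$

**The limiting flow.** Measure $t$ and $\nu$ in units of $\lambda$, and put $W_\varepsilon=(\Phi_0+w)/\lambda$. These functions are locally bounded, and $n\to1$ in the open quadrant. Along a subsequence, $W_\varepsilon$ tends to a harmonic function $W$ with $\nabla(W-\nu)\in L^2$.

The formula for $G$ shows that $G\to G_0=\pi/2+Lt^2\nu$, $G_t\to\partial_tG_0$ and $nG_\nu\to Lt^2$, pointwise and locally boundedly. Test the equation with $G\zeta$, where $\zeta$ is smooth with compact support in the closed quadrant:

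$$\int nG\nabla W_\varepsilon\cdot\nabla\zeta+n\zeta G_t\,\partial_tW_\varepsilon-nG_\nu W_\varepsilon\zeta_\nu=0.$$

Passing to the limit and integrating the last term by parts gives

$$\int\nabla W\cdot\nabla(G_0\zeta)+\kappa\int_{\nu=0}t^2W\,G_0\zeta=0,\qquad\kappa=2L/\pi.$$

So $W_t=0$ on $t=0$, and $W_\nu=\kappa t^2W$ on $\nu=0$. This problem has at most one solution with $\nabla(W-\nu)\in L^2$. To see this, test the equation for a difference with its truncation times a logarithmic cutoff.

A Fourier transform turns the problem into Airy's equation, as for the massless relativistic oscillator [18]. The solution is

$$W=\nu+\int_0^\infty\hat w(k)e^{-k\nu}\cos kt\,dk,\qquad\hat w(k)=\frac{\mathrm{Ai}(k\kappa^{-1/3})}{\kappa^{2/3}|\mathrm{Ai}'(0)|}.$$

Indeed, two integrations by parts reduce the boundary condition to $\kappa\hat w''=k\hat w$ and $-\kappa\hat w'(0)=1$. Since $\int_0^\infty\mathrm{Ai}=1/3$ and $|\mathrm{Ai}'(0)|=3^{-1/3}/\Gamma(\frac13)$,

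$$W(0,0)=3^{-2/3}\Gamma(\tfrac13)\kappa^{-1/3}=\tfrac\pi2\alpha. \tag{9}$$

It remains to carry this value to the pole. The functions $(W_\varepsilon-\alpha g)_+$ and $(\alpha G-W_\varepsilon)_+$ are subsolutions for the weight $n$. Divided by the supersolution $g$, they become subsolutions for $ng^2$. By (9), their limits are $O(\delta)$ on a square of side $\delta$ at the origin. The mean-value inequality and $G\ge g$ give $|W_\varepsilon/g-\alpha|\le C\delta+o(1)$ on the half-square. Letting $\delta\to0$ and undoing the scaling,

$$\Phi=R\lambda(\alpha+o(1))\,g(\nu)\qquad\text{uniformly for }t=0,\ |\nu|\le1/\varepsilon. \tag{10}$$

At the pole $g'=\varepsilon$ and the scale factor of the coordinates is $R/\varepsilon$. This proves (3).

In general the scale factor is $\asymp\varepsilon r(\tau+\omega)$ for $t\le1$ and $\asymp Re^t$ beyond. In physical variables, which we use from now on, (7) and (8) give

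$$|\Phi|\lesssim Ar\omega^{1/3},\quad|\nabla\Phi|\lesssim\frac{A\omega^{-2/3}}{\tau+\omega}\quad(t\le1);\qquad|\nabla\Phi|\lesssim\varepsilon^{2/3}\quad(t\ge1). \tag{11}$$

The energy estimate also gives $\int_{t\ge1}|\nabla(\Phi-x)|^2\lesssim R^2$.

## 3. Flow Past a Soft Ellipse: Gross-Pitaevskii Condensate

The healing length at the pole is of order $\ell=R^{1/3}$. Put

$$\Lambda=r/\ell=R^{2/3}/\varepsilon^2,\qquad v=K/(A\ell).$$

To prove (4) we must show, for large $\varepsilon$ and $\Lambda$, that the critical value of $K$ is $\lesssim1$ and $\gtrsim1/\ln\Lambda$. All speeds used will satisfy $v\le1/\ell$.

**The density.** On $\Omega$ define

$$p=|\nabla q|,\qquad b=p^{2/3}(1+q)^{-2},\qquad m=n+b\gtrsim\ell^{-2}.$$

We have $2\le pR/\sqrt{1+q}\le2\varepsilon$ and $|\nabla p|\le2/(Rr)$. Within a distance $r\sqrt{1+q}/2$ of $z\in\Omega$, both $p$ and $1+q$ therefore vary by bounded factors, and

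$$|\nabla a|\lesssim b(z)^{3/2}. \tag{12}$$

In particular, $m$ varies by a bounded factor over distances of order $m^{-1/2}$.

Any solution of (1) has $\nabla^2|\psi|^2\ge2(|\psi|^2-a-v^2)|\psi|^2$. The Keller-Osserman bound [19] then gives

$$|\psi(z)|^2\le\sup_{|z'-z|<s}(a+v^2)_++Cs^{-2}.$$

With interior estimates, $|\psi|^2\lesssim m$ and $|\nabla\psi|\lesssim m$ within $O(m^{-1/2})$ of $z$.

Let $B_z$ be the disc of radius $s=Mm^{-1/2}$ centred at distance $2s$ from $z$ along $\nabla q$. Convexity gives $q\ge q(z)+ps$ there, so $a\gtrsim m(z)$ independently of $M\ge3$. Fix $M$ so that $a$ exceeds twice the lowest Dirichlet eigenvalue of $B_z$. Multiples of the eigenfunction, up to height $\asymp\sqrt m$, are then subsolutions for the ground state. Comparison and Harnack's inequality give $\eta^2\asymp m$ near $z$. More precisely,

$$|\eta^2-n|\lesssim b^{5/4}m^{-1/4}\quad\text{on }\Omega. \tag{13}$$

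This is immediate unless $m\gg b$. In that case take the disc of radius $(mb)^{-1/4}$ about $z$, where (12) gives $|a-n(z)|\lesssim b^{5/4}m^{-1/4}$. The function $\zeta=\eta-\sqrt{n(z)}$ satisfies

$$\nabla^2\zeta=\eta\big(\eta+\sqrt{n(z)}\big)\zeta+(n(z)-a)\eta.$$

The maximum principle gives (13), since the boundary contribution is exponentially small in $(m/b)^{1/4}$.

Next consider a point of $D$ at depth $h$, with $b,p,T,\omega$ evaluated at the nearest boundary point. Convexity gives $q\le-ph/4$ on the disc of radius $h/2$ about it. So $a+v^2\le0$ there once $h\ge Cb^{-1/2}$, and

$$|\psi|^2+\eta^2\lesssim\min(b,h^{-2})\quad\text{in }D. \tag{14}$$

**Two integrals.** The inward normals first meet at depth $r\sqrt T$. Extend $\Phi$ into $D$ as its boundary value times a smooth cutoff in $h/(r\sqrt T)$, equal to 1 below $1/4$ and 0 above $1/2$. Then

$$v^4\Big(|D|+\int_{t\le1}|\nabla\Phi|^4+\int_\Omega(|\nabla\Phi|^2-1)^2\Big)\lesssim K^4\Lambda^2\ell^{-2}, \tag{15}$$

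$$v^2\int_\Omega b^{5/2}m^{-3/2}|\nabla\Phi|^2+v^2\int_D\min(b,h^{-2})|\nabla\Phi|^2\lesssim K^2\Lambda\ell^{-2}. \tag{16}$$

For (15), the area element on $t\le1$ is $\asymp r^2(\tau+\omega)^2d\tau\,d\omega$, so (11) gives $\int_{t\le1}|\nabla\Phi|^4\lesssim A^4r^2$. The remaining contributions are $\lesssim\varepsilon^{4/3}R^2\lesssim A^4r^2$.

For (16), each region contributes $\lesssim A^2\Lambda$ to the integrals.

- On $t\le1$ we have $p\lesssim\tau\omega/R$ and $q\asymp\Lambda\ell^{-2}(\tau-1)\tau\omega^2$. Hence
$$b^{5/2}m^{-3/2}\lesssim\ell^{-2}(\tau\omega)^{2/3}\big[1+\Lambda(\tau-1)\tau^{1/3}\omega^{4/3}\big]^{-3/2}.$$
Its $\tau$-integral is $\lesssim\ell^{-2}/\Lambda$, while $|\nabla\Phi|^2dx\,dy\lesssim A^2r^2\omega^{-4/3}d\tau\,d\omega$.
- On $t\ge1$, integration over level sets of $q$ gives $\varepsilon^{4/3}(\varepsilon/R)^{5/3}R^2/\varepsilon\lesssim A^2\Lambda$.
- In $D$, $|\nabla\Phi|\lesssim A\omega^{-5/3}$ where the cutoff equals 1, and $\lesssim A\omega^{-2/3}$ elsewhere. This gives $A^2\int[\omega^{-10/3}\sqrt b+\omega^{-4/3}/(r\omega)]\,r\omega\,d\omega$, with $\sqrt b\asymp\omega^{1/3}/\ell$.

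**Splitting the energy.** Following the factorization of Lassoued and Mironescu [20], write

$$\psi=\eta e^{iv\Phi}u,\qquad j=\mathrm{Im}(\bar u\nabla u),\qquad e=\eta^2|\nabla u|^2+\tfrac12\eta^4(|u|^2-1)^2.$$

Let $\varphi$ be any locally $H^1$ function equal to $\arg u$ near infinity. Substitution gives

$$F_v=\mathcal E+2vI+v^2(J+J_0),\qquad P=I+v(J+J_0), \tag{17}$$

with the second identity holding for steady flows. Here

$$\mathcal E=\int e,\qquad I=\int\nabla\Phi\cdot(\eta^2j-n\nabla\varphi),\qquad J=\int\eta^2(|u|^2-1)(|\nabla\Phi|^2-1),$$

and $J_0=\int[\eta^2(|\nabla\Phi|^2-1)-2\partial_x(\chi(\Phi-x))]$ is a constant. In deriving (17) we used

$$\int n\nabla\Phi\cdot\nabla\varphi-\partial_x(\chi\varphi)=0,\qquad\int\mathrm{Im}(\bar\psi\nabla\psi)\cdot\nabla(\Phi-x)-v\partial_x(\chi(\Phi-x))=0.$$

Both are continuity equations. They extend from compactly supported test functions because, in the plane, these are dense modulo constants among functions with square-integrable gradient.

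**The upper bound.** We first show that stability limits the phase $\theta$ of a laminar flow:

$$|\theta(z)-\theta(z')|\lesssim1\qquad\text{for }z,z'\in\Omega,\ |z-z'|\le m(z)^{-1/2}. \tag{18}$$

The phase is single-valued on $\Omega$ because $E<\infty$. Suppose (18) fails along a sequence, and rescale lengths by $m^{-1/2}$ and $\psi$ by $\sqrt m$. Since $q$ is quadratic, the rescaled coefficients of (1) are bounded on complex neighbourhoods. A subsequence thus converges smoothly to a solution of an analytic elliptic system, which is itself analytic [21].

The limit cannot vanish identically on $B_z$, since the lowest eigenfunction would then make the second variation negative. Pick $z''\in B_z$ where it is nonzero, and rotate the phase to make it positive there. The segments from $z''$ to $z$ and $z'$ lie in $\Omega$, by convexity of $q$ and because $\nabla q$ turns by $O(1/\Lambda)$ between $z$ and $z'$. On each segment the real part of the limit has finitely many zeros, counted with multiplicity. By Rolle's theorem the number of zeros stays bounded along the sequence. The phase changes by at most $\pi$ between consecutive zeros, a contradiction. This proves (18).

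Near a point where $|u|\ge1/2$ we also have $|\nabla\theta|\lesssim\sqrt m$. With (18), this makes $\theta$ Lipschitz on $\Omega\cap\{|u|\ge1/2\}$ for the path metric $\sqrt m\,|dz|$ of $\Omega$. A real Lipschitz function on a subset extends with the same constant [22]. We obtain $\tilde\theta$ on $\Omega$ with

$$|\nabla\tilde\theta|\lesssim\sqrt m, \tag{19}$$

where the constant is independent of $K$. Choose $\varphi=\tilde\theta-v\Phi$.

Suppose now that a family satisfying (2) reaches $v_1=K/(A\ell)$. We fix $K$ below, and take $\varepsilon$ large enough that $A\ge K$. Where $|u|\ge1/2$ we have $j=|u|^2\nabla\varphi$, and elsewhere in $\Omega$ we have $e\gtrsim m^2$. Consequently, on $\Omega$,

$$m|\nabla\varphi|^2+m^{3/2}|j-\nabla\varphi|\lesssim_Ke\lesssim_Km^2. \tag{20}$$

We claim that every member of the family obeys

$$v_1|I|+v_1^2|J|\le\tfrac14\mathcal E+\Delta,\qquad\Delta=C_K\Lambda^2\ell^{-2}. \tag{21}$$

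Split the integrand of $I$ as $(\eta^2-n)\nabla\Phi\cdot j+n\nabla\Phi\cdot(j-\nabla\varphi)$. The first part and $J$ are controlled by Young's inequality and (13)–(16). By (20), the second part contributes at most $C_K\int\mathcal Me$, where $\mathcal M=v_1|\nabla\Phi|/\sqrt m$. Where $C_K\mathcal M\le1/8$ this is absorbed. The remaining set lies in $t\le1$, and there $\mathcal Me\lesssim_K\mathcal M^4m^2=v_1^4|\nabla\Phi|^4$. So (15) completes the proof of (21).

Put $Z(v)=2\int_0^v(I+sJ)\,ds$. Equations (2), (17) and (21) give $\mathcal E\le2Z+4\Delta$ and $v_1Z'\le Z+4\Delta$. By Gronwall's inequality and (20), at $v=v_1$,

$$\int_\Omega m|\nabla\varphi|^2\lesssim_K\Lambda^2\ell^{-2}. \tag{22}$$

On the boundary arc $|\nu|\le1/\varepsilon$, (19) shows that $\tilde\theta$ varies by at most $C\Lambda$, whereas (10) gives $v_1\Phi=K\Lambda(1+o(1))g$. Fix $K$ so large that $|\varphi(0,\nu)-\varphi(0,-\nu)|\ge\Lambda$ for $1/2\le\varepsilon\nu\le1$.

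On the patch $t,|\nu|\le1/\varepsilon$ we have $m\asymp\ell^{-2}(1+\Lambda\varepsilon t)$. Apply Cauchy-Schwarz along $t$, using $\int_0^1ds/(1+\Lambda s)\lesssim\Lambda^{-1}\ln\Lambda$, and Poincaré's inequality on the outer half of the patch. The result is

$$\int_\Omega m|\nabla\varphi|^2\gtrsim\frac{\Lambda^3}{\ln\Lambda}\,\ell^{-2}.$$

For large $\Lambda$ this contradicts (22), which proves the upper bound in (4).

**The lower bound.** Let $K\ln\Lambda$ be small. We construct the flow by minimization and then exclude vortices scale by scale.

First we absorb the Bernoulli depletion. Set $\beta=v^2(1-|\nabla\Phi|^2)$ in $\Omega$ and $\beta=v^2$ in $D$. Let $\rho>0$ minimize $E(\rho)-\int\beta(\rho^2-\eta^2)$. Then

$$\nabla^2\rho+(a+\beta-\rho^2)\rho=0,\qquad\int(\rho^2-\eta^2)^2\le4\int\beta^2.$$

Since $|\beta|\lesssim K^2\ell^{-2}$, the density estimates for $\eta$ hold for $\rho$, with $\ell^{-2}$ added to the right of (13). On $t\le1$ we have $m\gtrsim\ell^{-2}[1+\Lambda\tau(\tau-1)]$, so $\int d\tau/m\lesssim\ell^2\Lambda^{-1}\ln\Lambda$. On $t\ge1$ we use the $L^2$ bound just given. With (11), (15) and (16), this yields

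$$\int_\Omega\Sigma\lesssim K^2\ell^{-2}\Lambda\ln\Lambda,\qquad\Sigma=v^2|\nabla\Phi|^2(\rho^2-n)^2/m.$$

Redefine $u$, $j$ and $e$ with $\rho$ in place of $\eta$, and in $D$ replace $\nabla u$ in $e$ by $\nabla(ue^{iv\Phi})$. For fields bounded away from zero on $\Omega$, (17) and the equation for $\rho$ give

$$F_v=\text{const}+\int e+2v\int_\Omega\big(\rho^2-n\,\sigma(|u|^2)\big)\nabla\Phi\cdot j, \tag{23}$$

with $\sigma(s)=1/s$. Modify $\sigma$ below $s_0$ to be smooth on $[0,\infty)$. As $\rho^2\asymp m$, we can fix $s_0<1/4$ so that $\rho_v^2/4\ge s_0\rho_{v'}^2$ on $\Omega$ for any two of our speeds.

The last term of (23) has density at most

$$Cv|\nabla\Phi|\big(|\rho^2-n|+m\big||u|^2-1\big|\big)|\nabla u|\le\tfrac1{100}e+C\Sigma \tag{24}$$

in modulus. The modified integrand is thus coercive, convex in $\nabla u$, and bounded below by an integrable function. So it has a minimizer. Comparison with $u=1$, using (16), gives

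$$\int e\lesssim K^2\ell^{-2}\Lambda\ln\Lambda. \tag{25}$$

Because $n\nabla\Phi$ is divergence-free, the minimizer solves (1) up to a term of size $O(v\rho|\nabla\Phi||\nabla u|)$. This term is proportional to $n\,(s\sigma)'$ at $s=|u|^2$. It vanishes in $D$ and wherever $|u|^2\ge s_0$.

To localize (25) we adapt the comparison method used for minimizing harmonic maps [23]. Fix a boundary point. Measure lengths in $b^{-1/2}$, and densities and energies in $b$. Let $X$ be arclength and $Y$ signed distance, positive in $\Omega$. Within radius $\gamma\Lambda$, for a small fixed $\gamma$, the metric is Euclidean up to a factor $1+O(\gamma)$. For $Y\ge0$,

$$\rho^2=LY(1+O(\gamma))+O(1),\qquad\rho^2\asymp1+Y,\qquad\Sigma\lesssim K^2/(1+Y).$$

Fix a large $N$. Harnack's inequality gives $\rho\asymp_N1$ for $-N\le Y\le0$. The proof of (14) gives $\rho^2+|\psi|^2\lesssim Y^{-2}$ for $Y\le-N$.

Let $H(s)$ be the integral of $e$ over $X^2+Y^2<s^2$, and put $H_1(s)=H'(s)+H(s)-H(s-1)$. Suppose $s\gg N$ and $H_1(s)\le\delta$, a small constant. On the upper semicircle of radius $s$, the one-dimensional Sobolev inequality gives $||u|-1|\le1/100$. So $u$ has a phase there.

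Let $\phi(\vartheta)$ be this phase where $Y\ge N$, continued by constants at both ends. Let $\bar\phi$ be its mean with weight $\sin\vartheta$. In the upper half-disc, at radius $s'$, define

$$u_*=\exp i\big[\bar\phi+(s'/s)(\phi-\bar\phi)\big],$$

and continue $u_*$ independently of $Y$ below.

The first nonzero Legendre eigenvalue is 2, so the weight $LY$ contributes to the energy of $u_*$ at most

$$\frac{Ls}3\int\big[(\phi-\bar\phi)^2+\phi'^2\big]\sin\vartheta\,d\vartheta\le\frac{Ls}2\int\phi'^2\sin\vartheta\,d\vartheta\le0.55\,sH'.$$

Also $\int\phi'^2d\vartheta\lesssim sH'/N$. Hence the remainder of the weight contributes $O(\gamma+1/N)\,sH'$, and the lower half-disc contributes $O(H'+K^2s)$.

Join $u_*$ to $u$ by linear interpolation across the annulus of radii $s-1$ and $s$. The energy density there is

$$\lesssim e(u)+e(u_*)+\rho^2|u-u_*|^2+\rho^4|u-u_*|^4.$$

The first two terms integrate to $O(H_1+K^2s)$. On $Y\le-N$ the last two integrate to $O(1/N)$. Cover the rest of the annulus by cells of length $\asymp N$, each with a unit length of its outer edge in $Y\ge N$. On that edge $|u-u_*|=||u|-1|$. The Poincaré-Sobolev inequality on each cell then bounds the last two terms by $C_N(H_1+K^2)$ in total.

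Minimality and (24) now give, for $s$ above some constant $s_N$,

$$H\le s\big(\tfrac23H'+\tfrac1{12}H_1\big)+C/N+C_NK^2s\ln s. \tag{26}$$

If instead $H_1>\delta$, then (26) holds trivially as long as $H\le\delta s/12$.

Divide (26) by $s^2$ and integrate up to $\gamma\Lambda$. Each of $\int H'/s$ and $\int[H(s)-H(s-1)]/s$ is at most $\int H/s^2+H(\gamma\Lambda)/\gamma\Lambda$. Since $\frac23+\frac2{12}<1$, the integral $\int H/s^2$ can be absorbed. Monotonicity of $H$ and (25) yield

$$H(s)\le C/N+C_N(K\ln\Lambda)^2s. \tag{27}$$

For large $s_N$ and small $K\ln\Lambda$ this is strictly below $\delta s/12$. Starting from $s=\gamma\Lambda$, continuity therefore establishes (27) down to $s_N$.

It follows that the energy within distance $m^{-1/2}$ of any $z\in\Omega$ is as small a fraction of $m(z)$ as we wish, on choosing first $N$ large and then $K\ln\Lambda$ small. If $z$ lies at height $Y\le\gamma\Lambda/4$, use (27) with $s=\max(s_N,2Y)$. Farther out, $m\gtrsim\Lambda\ell^{-2}$ in the original units, and (25) suffices.

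On such a disc, rescaled to unit size, the Euler-Lagrange equation bounds $\psi/\sqrt m$ locally in $H^2$. So $|u|$ is uniformly Hölder continuous, while $|u|^2-1$ is small in $L^2$. Therefore $|u|\ge1/2$ throughout $\Omega$. The modification of $\sigma$ is inactive, and the minimizer $\psi_v$ is a stable, vortex-free solution of (1).

Finally we check (2). By the choice of $s_0$, the field $\psi_ve^{i(v'-v)\Phi}$ is a competitor at speed $v'$ for which the modification is also inactive. From (17),

$$F_{v'}(\psi_{v'})\le F_v(\psi_v)+2(v'-v)P(\psi_v)+(v'-v)^2(J+J_0).$$

By (25), $P$ and $J$ are bounded uniformly in $v$. Thus $F_v(\psi_v)$ is Lipschitz, vanishes at $v=0$, and has derivative $2P$ almost everywhere. Condition (2) holds with equality, which completes the proof of (4).

## 4. Conclusions

A strongly elongated laser obstacle disrupts superflow much more effectively than the hard-wall estimate $c/(1+\varepsilon)$ suggests. The depleted strips beyond its poles raise the amplification to $\alpha\varepsilon^{5/3}$, and the critical velocity of the full GPE follows this power up to a logarithm. The threshold falls below that of a hard plate [7,8] once $\varepsilon\gg(d/\xi)^{1/10}$. At $\varepsilon=C^{-1}(d/\xi)^{1/3}$ the two bounds agree up to constants, giving $v_c\asymp c(\xi/d)^{8/9}$.

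These results are asymptotic, and the constant in (4) has not been evaluated. The simulations of [13,14] at $d=10\xi$ lie outside their range. We have located the end of laminar flow but have not described the wake that follows. Removing the logarithm, and treating $\varepsilon\gg(d/\xi)^{1/3}$, where the pole is sharper than the local healing length, remain open.
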